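\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Rp}{Re}

\begin{document}
\title{Exact level correlations in chiral disordered systems at arbitrary conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the chiral unitary (class AIII) random matrix model with position-dependent variances. Takahashi [Phys. Rev. E {\bf 70}, 066147 (2004)] found its density of states and two-level correlation function in two asymptotic domains at large conductance. We show that the model is an exact superposition of correlated Wishart ensembles. This expresses every $n$-level correlation function through a unitary average of an $n\times n$ determinant, for any matrix size, topological number and positive variance profile. For a one-dimensional band matrix, it follows that the lowest level is exactly a random matrix level times an independent random scale. For two coupled grains we carry out the average. The levels near zero then form a Pfaffian process whose kernel is explicit at every conductance, and whose large-conductance expansion begins with Takahashi's formulas.
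\end{abstract}
\maketitle

\section{Introduction}

The spectrum of a Hamiltonian with chiral symmetry is symmetric about zero, and the levels closest to zero have statistics of their own. In the ergodic limit of the chiral unitary class they are described by the Bessel kernel \cite{VZ,AST}. A real sample has a finite dimensionless conductance $g$, and diffusion produces deviations from this limit.

For nonchiral systems the deviations were calculated with the nonlinear $\sigma$ model. Let $z$ be the energy on the scale of the level spacing. Kravtsov and Mirlin (KM) treated $z\ll g$ \cite{KM}, and Andreev and Altshuler (AA) treated $z\gg1$ \cite{AA}. The chiral problem was taken up by Takahashi and Iida \cite{TI}. Takahashi \cite{T} then started from a Gaussian matrix with a finite correlation length and obtained the density of states (DOS) and the two-level correlation function (TLCF) in both domains. His calculation requires a large correlation length, $g\gg1$, and topological number $\nu=0$.

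Later work extended the expansion to power-law hopping \cite{GT}. In the equivalent problem of the QCD Dirac spectrum, the nonuniversal terms of the effective action were classified \cite{LHW}, and the DOS was interpolated between the two energy domains \cite{DF}. These are again expansions about the ergodic limit. Nonperturbative results on wires concern the DOS and transport \cite{AM,GTx}. There is also a solvable invariant ensemble with critical statistics \cite{GV}, which has been matched to a band matrix at weak disorder \cite{GT}. To our knowledge, no exact TLCF has been given for the model of Ref.~\cite{T} that covers the range from small to large $g$.

In this paper we treat that model without the $\sigma$ model and without a small parameter. An analytic continuation in the angular variables makes the Gaussian exponent linear in the squared Hamiltonian. The eigenvalue integrals can then be done exactly, leaving an average over a unitary matrix. For two coupled grains, the simplest system with a Thouless energy, we also do this average. The bulk TLCF of two coupled nonchiral blocks was studied by Guhr and Weidenm\"uller \cite{GW} and by Pandey \cite{P}. Here we obtain all correlation functions at the center of the chiral spectrum.

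Section \ref{model} derives the Wishart representation and compares it with known solvable cases. Section \ref{level} states the results for the correlation functions, proves them, and compares them with Ref.~\cite{T}. Section \ref{conc} discusses their scope. Two technical steps are given in the Appendixes.

\section{Wishart representation}
\label{model}

\subsection{Derivation}

The Hamiltonian is
\begin{equation}
H=\begin{pmatrix}0&W\\W^\dagger&0\end{pmatrix},\qquad
\langle|W_{ij}|^2\rangle=S_{ij}>0,\qquad s_{ij}=1/S_{ij}.
\end{equation}
Here $W$ is an $M\times N$ matrix of independent centered complex Gaussian entries, and $\nu=M-N\ge0$. The model of Ref.~\cite{T} has $\nu=0$ and $S_{ij}\propto a^2(|r_i-r_j|)$. Besides $\nu$ zero modes, the levels are $\pm\sqrt{\lambda_j}$, where $\lambda_j$ are the eigenvalues of $P=W^\dagger W$. We write $\circ$ for the entrywise product, $J$ for the matrix of ones, and $\Rp B=(B+B^\dagger)/2$.

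Put $W=UP^{1/2}$, where $U$ is $M\times N$ and $U^\dagger U=1$. Then
\begin{equation}
\prod_{ij}\frac{d^2W_{ij}}{\pi}=C(\det P)^\nu\,dP\,dU ,
\end{equation}
where $dP$ is flat, $dU$ is the normalized invariant measure, and $C$ is a constant. Our starting point is the identity
\begin{equation}
\int dU\,\Phi(UP^{1/2},P^{1/2}U^\dagger)=\int dU\,\Phi(U,PU^\dagger),
\label{trick}
\end{equation}
valid for any entire function $\Phi$ of two matrices. To prove it, consider
\begin{equation}
\varphi(h)=\int dU\,\Phi(UhP^{1/2},P^{1/2}h^{-1}U^\dagger).
\end{equation}
This function is holomorphic on ${\rm GL}(N,\mathbb C)$. It is constant on ${\rm U}(N)$ by the invariance of $dU$, and is therefore constant everywhere. Equation (\ref{trick}) is $\varphi(1)=\varphi(P^{-1/2})$. This argument is Weyl's unitary trick. Complexified group invariance is used in a similar spirit in superbosonization \cite{LSZ}.

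Taking $\Phi(X,Y)=\exp[-\tr Y(s\circ X)]$ gives the density of $P$ for every profile:
\begin{equation}
p(P)=C\Bigl(\prod_{ij}s_{ij}\Bigr)(\det P)^\nu\int dU\,e^{-\tr PB(U)},
\qquad B(U)=U^\dagger(s\circ U).
\label{pP}
\end{equation}
The exponent is now linear in $P$. The Wishart density with inverse covariance $B$ is
\begin{equation}
w_B(P)=C(\det B)^M(\det P)^\nu e^{-\tr PB}.
\end{equation}
Hence, if $B(U)$ is invertible for all $U$,
\begin{equation}
p(P)=\int d\mu(U)\,w_{B(U)}(P),\qquad
d\mu(U)=\frac{\prod_{ij}s_{ij}}{[\det B(U)]^{M}}\,dU .
\label{mix}
\end{equation}
In general $B(U)$ is not Hermitian and $\mu$ is complex. This does not affect the usual Wishart integrals as long as $\Rp B>0$. They are holomorphic on that domain and are therefore fixed by their values for $B=B^\dagger>0$.

There is a second representation, in which the weight is $dU$ itself. Let $G$ be a Gaussian matrix with $S=J$, and let $P_0=G^\dagger G$. The pairs $(W,W^\dagger)$ and $(S\circ G,G^\dagger)$ have the same Wick contractions. For a polynomial $f$ we thus have $\langle f(P)\rangle=\langle f(G^\dagger(S\circ G))\rangle$. Applying Eq.~(\ref{trick}) to $G$ gives
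\begin{equation}
\langle f(P)\rangle=\int dU\,\bigl\langle f\bigl(P_0\Sigma(U)\bigr)\bigr\rangle,
\qquad \Sigma(U)=U^\dagger(S\circ U).
\label{mom}
\end{equation}
If $f$ is invariant under conjugation and $\Rp\Sigma>0$, the inner average equals $\int dP\,w_{\Sigma^{-1}}(P)f(P)$.

\subsection{Admissible profiles}
\label{adm}

Call a matrix $A$ with positive entries \emph{admissible} if it can be joined to $J$ by a path of such matrices along which
\begin{equation}
\det U^\dagger(A\circ U)\neq0\quad\text{for all }U .
\end{equation}
Since $U$ ranges over a compact set, the admissible matrices form an open connected set. It is invariant under multiplication by a positive constant. It contains the following two families.

\emph{(i) Any $\nu$, and $A_{ij}=1+|\phi_i-\phi'_j|^2$ with real vectors $\phi_i,\phi'_j$.} Let $X_k$ and $Y_k$ be the diagonal matrices of the $k$th components of $\phi_i$ and $\phi'_j$. Direct multiplication gives
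\begin{equation}
\Rp U^\dagger(A\circ U)=1+\sum_k(X_kU-UY_k)^\dagger(X_kU-UY_k)\ge1 .
\end{equation}
Shrinking all vectors to zero provides the path.

\emph{(ii) $\nu=0$, and $A$ symmetric with exactly one positive eigenvalue.} The corresponding eigenvector has positive components by the Perron--Frobenius theorem. The spectral decomposition can therefore be written as
\begin{equation}
A_{ij}=u_iu_j(1-\kappa_{ij}),\qquad \kappa_{ij}=\alpha_i\cdot\alpha_j,\qquad u_i>0,
\end{equation}
with real vectors $\alpha_i$. Since $A_{ii}>0$, we have $|\alpha_i|<1$. Now $\kappa\circ U=\sum_kX_kUX_k$, where $X_k$ contains the $k$th components of the $\alpha_i$. For unit vectors $v,v'$,
\begin{equation}
|v^\dagger(\kappa\circ U)v'|\le
\Bigl(\sum_k\|X_kv\|^2\Bigr)^{1/2}\Bigl(\sum_k\|X_kv'\|^2\Bigr)^{1/2}
\le\max_i|\alpha_i|^2<1 .
\end{equation}
Thus $U-\kappa\circ U$ is invertible, and so is $A\circ U$. The path is $\alpha_i\to\tau\alpha_i$, $u_i\to u_i^\tau$ with $0\le\tau\le1$.

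For the inverse variance $s$ as a function of the distance $r$, this covers
\begin{equation}
s=e^{r/r_0},\qquad s=\cosh(r/r_0),\qquad s=1+(r/r_0)^{2\alpha}\quad(0<\alpha\le1).
\label{ex}
\end{equation}
The first two belong to family (ii) for sites on a line. Indeed, $\cosh(r_i-r_j)$ is a rank-one matrix minus a positive semidefinite one. The same holds for $e^{|r_i-r_j|}=2\cosh(r_i-r_j)-e^{-|r_i-r_j|}$. The third belongs to family (i) in any dimension, because $r^{2\alpha}$ is a squared Hilbert-space distance \cite{Sch}.

The first profile is the exponential example of Ref.~\cite{T} in one dimension, with open ends. The third is the model of Ref.~\cite{GT}, including its critical point. No condition is placed on $r_0$ or on the system size.

\subsection{Comparison with other models}

Exact eigenvalue densities are known for special profiles. If $S_{ij}$ depends only on $j$, then $B$ is constant and we recover the correlated Wishart ensemble \cite{BBP}. If $\nu=0$ and $s_{ij}=a_ib_j$, the doubly correlated ensemble \cite{SM}, then $\det B$ is constant and $\mu$ is the Haar measure. If $s_{ij}=a_i+b_j$, the model of Borodin and P\'ech\'e \cite{BP}, then $B(U)$ is a sum of two Hermitian matrices.

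An arbitrary profile was treated for $M=N=2$ by Auguin, Morales-Jimenez and McKay \cite{AMM}. In that case $B(U)$ is linear in a unit three-vector. Integrating Eq.~(\ref{pP}) over the sphere reproduces their density.

\section{Level correlation functions}
\label{level}

We use the $n$-level correlation functions of the squared energies,
\begin{equation}
R_n(\lambda_1,\dots,\lambda_n)=\Bigl\langle\sum_{j_1,\dots,j_n\ {\rm distinct}}\ \prod_{a=1}^n\delta\bigl(\lambda_a-\lambda_{j_a}(P)\bigr)\Bigr\rangle .
\end{equation}

\subsection{Summary of the results}

\emph{General profile.} For an $N\times N$ matrix $B$, let $F(\sigma)=\det(1-\sigma B)$ and
\begin{equation}
k_B(x,y)=\oint\!\!\oint\frac{d\sigma\,d\sigma'}{(2\pi i)^2}
\Bigl(\frac{\sigma'}{\sigma}\Bigr)^{\nu}
\frac{e^{y/\sigma'-x/\sigma}}{\sigma\sigma'(\sigma-\sigma')}\,\frac{F(\sigma')}{F(\sigma)} .
\label{kB}
\end{equation}
The contours are counterclockwise circles about zero with $|\sigma|<|\sigma'|$, and the inner one encloses no zero of $F$. This kernel is an entire function of $B$. For all $N$, $\nu$ and $n\le N$,
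\begin{align}
R_n&=\int d\mu(U)\,\det\bigl[k_{B(U)}(\lambda_a,\lambda_b)\bigr]_{a,b=1}^n
&&\text{if $s$ is admissible},\label{main1}\\
R_n&=\int dU\,\det\bigl[k_{\Sigma(U)^{-1}}(\lambda_a,\lambda_b)\bigr]_{a,b=1}^n
&&\text{if $S$ is admissible}.\label{main2}
\end{align}
Without any admissibility condition, two more integrations are needed. For $n<N$ and any $c_0>\max_U\|B(U)\|$,
\begin{equation}
R_n=\Bigl(\prod_{ij}s_{ij}\Bigr)\int_0^\infty dT\int_{c_0-i\infty}^{c_0+i\infty}\frac{dc}{2\pi i}\,e^{cT}
\int dU\,\frac{\det[k_{B(U)+c}(\lambda_a,\lambda_b)]}{[\det(B(U)+c)]^M},
\label{main3}
\end{equation}
where the integrals are done from right to left. The case $n=N$ is given directly by Eq.~(\ref{pP}).

\emph{Lowest level.} For $\nu=0$ and admissible $s$,
\begin{equation}
E(t)\equiv{\rm Prob}(\lambda_{\min}>t)=\int d\mu(U)\,e^{-t\Theta(U)},\qquad
\Theta=\sum_{ij}s_{ij}|U_{ij}|^2 .
\label{gap}
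\end{equation}
For the band matrix $s_{ij}=\cosh[(r_i-r_j)/r_0]$, $\mu$ is a probability measure. Thus $\lambda_{\min}$ is distributed as a standard exponential variable, which is the random matrix law, divided by the independent variable $\Theta$. In particular,
\begin{equation}
e^{-tR_1(0)}\le E(t)\le e^{-tN}
\label{ineq}
\end{equation}
for every $N$ and $r_0$, whether the sample is diffusive or localized.

\emph{Two grains.} Let $\nu=0$ and $N=2N_0$, and divide the sites into two grains of $N_0$ sites each. Take $S_{ij}=1$ within a grain and $S_{ij}=\gamma/N$ between the grains. The parameter $\gamma>0$ is proportional to the conductance of the contact and is arbitrary. With $x=N\lambda$, the limits
\begin{equation}
\hat R_n(x_1,\dots,x_n)=\lim_{N\to\infty}N^{-n}R_n(x_1/N,\dots,x_n/N)
\end{equation}
exist uniformly on compact sets and are Pfaffians:
\begin{equation}
\hat R_n=\Pf\left[\begin{pmatrix}G_{++}(x_a,x_b)&G_{+-}(x_a,x_b)\\
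-G_{+-}(x_b,x_a)&G_{--}(x_a,x_b)\end{pmatrix}\right]_{a,b=1}^n .
\label{pf}
\end{equation}
To write the entries, define
\begin{equation}
{\cal T}^\pm_xf=\oint\frac{d\sigma}{2\pi i\sigma}\,e^{\pm(x/\sigma-\sigma)}f(\gamma-\sigma),\qquad
Z(m_1,m_2)=m_1I_1(m_1)K_0(m_2)+m_2I_0(m_1)K_1(m_2).
\end{equation}
Here $I_k$ and $K_k$ are modified Bessel functions. The circles have radii less than $\gamma$, and those of ${\cal T}^+$ lie outside those of ${\cal T}^-$. With the first operator acting on $m_1$ and the second on $m_2$,
\begin{align}
G_{+-}(x,y)&={\cal T}^+_x{\cal T}^-_y\,\frac{Z(m_1,m_2)}{m_1-m_2},\nonumber\\
G_{++}(x,y)&={\cal T}^+_x{\cal T}^+_y\,\frac{m_1I_1(m_1)I_0(m_2)-m_2I_1(m_2)I_0(m_1)}{m_1+m_2},\label{G}\\
G_{--}(x,y)&={\cal T}^-_x{\cal T}^-_y\,\frac{m_1K_1(m_1)K_0(m_2)-m_2K_1(m_2)K_0(m_1)}{m_1+m_2}.\nonumber
\end{align}
The DOS and the connected TLCF are
\begin{align}
\hat R_1(x)&=G_{+-}(x,x),\\
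\hat R_2(x,y)-\hat R_1(x)\hat R_1(y)&=-G_{+-}(x,y)G_{+-}(y,x)-G_{++}(x,y)G_{--}(x,y).
\label{tlcf}
\end{align}
The energy variable of Ref.~\cite{T} is $z=\sqrt{8x}$, up to the renormalization of the level spacing. These formulas hold at all $z$ and all $\gamma$.

\subsection{General profile}

For $B=B^\dagger>0$ with eigenvalues $b_k$, the correlation functions of $w_B$ are determinants with the kernel
\begin{equation}
\oint\!\!\oint\frac{du\,dv}{(2\pi i)^2}\,\frac{e^{yv-xu}}{v-u}
\Bigl(\frac uv\Bigr)^M\prod_{k=1}^N\frac{v-b_k}{u-b_k}.
\end{equation}
The $u$ contour encloses the $b_k$, the $v$ contour encloses zero, and neither meets or encloses the other (Ref.~\cite{BBP}, Proposition 2.1). We may enlarge the $u$ contour to enclose the $v$ contour, since the residue at $u=v$ is entire in $v$. The substitution $u=1/\sigma$, $v=1/\sigma'$ then gives Eq.~(\ref{kB}). By holomorphy, the correlation functions of $w_B$ equal $\det k_B$ whenever $\Rp B>0$.

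Suppose first that $s$ is close to $J$. Then $\Rp B(U)\ge1/2$ for all $U$, so the integrals over $U$ and over the eigenvalues can be interchanged in Eq.~(\ref{mix}). This proves Eq.~(\ref{main1}) near $J$.

Both sides continue analytically. In the singular value decomposition of $W$, the Gaussian weight is bounded in modulus by $\exp(-\min_{ij}\Rp s_{ij}\sum_j\lambda_j)$. The left side is therefore holomorphic for $\Rp s_{ij}>0$. The right side is the integral over a compact set of an entire function divided by $(\det B)^M$, so it is real analytic on the admissible set. That set is open and connected, and Eq.~(\ref{main1}) holds on all of it. This step does not require $\Rp B>0$ along the path.

Next let $S$ be close to $J$, so that $\Rp\Sigma(U)^{-1}\ge1/2$. The eigenvalue densities of $p$ and of $\int dU\,w_{\Sigma^{-1}}$ are continuous and decay exponentially. By Eq.~(\ref{mom}) they have the same symmetric polynomial moments, so they are equal. This proves Eq.~(\ref{main2}) near $J$, and the same continuation extends it to admissible $S$.

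Finally, take any profile and multiply Eq.~(\ref{pP}) by $e^{-c\tr P}$ with $\Rp c\ge c_0$. This replaces $B$ by $B+c$, and $\Rp(B+c)>0$. The $U$ integral in Eq.~(\ref{main3}), with its prefactor, is therefore the Laplace transform of the correlation function resolved in $T=\tr P$. Inverting the transform and integrating over $T$ gives Eq.~(\ref{main3}).

\subsection{Lowest level}

For $\nu=0$ and $\Rp B>0$, the shift $P\to P+t$ gives $\int_{P>t}dP\,w_B=e^{-t\tr B}$. Since $\tr B=\Theta$, Eq.~(\ref{gap}) holds near $J$. It extends to admissible $s$ by the argument above.

For the $\cosh$ profile, put $Q={\rm diag}(e^{r_i/r_0})$. Then $s\circ U=\frac12Q^{-1}(Q^2U+UQ^2)Q^{-1}$, and
\begin{equation}
\det B(U)=\frac{\det(U^\dagger Q^2U+Q^2)}{2^N\det Q^2}>0 .
\end{equation}
Hence $\mu$ is positive, and $E(0)=1$ shows that it is normalized. Equation (\ref{kB}) gives $k_B(0,0)=\tr B$, so $R_1(0)=\int d\mu\,\Theta$. The lower bound in Eq.~(\ref{ineq}) is now Jensen's inequality. The upper bound follows from $s_{ij}\ge1$, which gives $\Theta\ge N$.

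\subsection{Two grains}

Put $\eta=\gamma/N<1$. Up to block-diagonal unitary factors on each side, $U$ is a direct sum of $N_0$ rotations through angles $\theta_j$. For Haar-distributed $U$, the variables $X_j=-\cos2\theta_j$ have density proportional to $\prod_{j<k}(X_j-X_k)^2$ on $[-1,1]^{N_0}$ \cite{For}. The block-diagonal factors commute with entrywise multiplication by $S$. Since $\Sigma-\sigma=U^\dagger[(S-\sigma J)\circ U]$, we find
\begin{align}
\det(\Sigma-\sigma)&=\prod_{j=1}^{N_0}\bigl[(1-\sigma)^2\cos^2\theta_j+(\eta-\sigma)^2\sin^2\theta_j\bigr]\nonumber\\
&=\Bigl[\frac{(1-\eta)(1+\eta-2\sigma)}2\Bigr]^{N_0}\prod_{j=1}^{N_0}(\xi-X_j),
\qquad
\xi=\frac{(1-\sigma)^2+(\eta-\sigma)^2}{(1-\sigma)^2-(\eta-\sigma)^2}.
\label{detS}
\end{align}
At $\sigma=0$ the first line is positive for all $0<\eta\le1$, so $S$ is admissible. Its zeros have $\sigma=1$ or purely imaginary $(\eta-\sigma)/(1-\sigma)$, and hence $|\sigma|\ge\eta$. We can therefore use Eq.~(\ref{main2}) with all contours inside $|\sigma|<\eta$.

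Rescale $\sigma\to\sigma/N$ and expand the determinant of kernels. This gives
\begin{equation}
N^{-n}R_n=\oint\prod_{a=1}^n\frac{d\sigma_a\,d\sigma_a'}{(2\pi i)^2\sigma_a\sigma_a'}\,
e^{x_a/\sigma_a'-x_a/\sigma_a}\,
\det\Bigl[\frac1{\sigma_a-\sigma_b'}\Bigr]
\int dU\prod_{a=1}^n\frac{\det(\Sigma-\sigma_a'/N)}{\det(\Sigma-\sigma_a/N)} .
\label{cont}
\end{equation}
We choose $2n$ distinct radii less than $\gamma$, with the primed circles outside the unprimed ones. Write $m_a=\gamma-\sigma_a$ and $m'_a=\gamma-\sigma'_a$. All these variables have positive real part.

By Eq.~(\ref{detS}), the $U$ integral is an average of ratios of characteristic polynomials in the Legendre ensemble. Appendix \ref{leg} shows that it converges uniformly on the contours to
\begin{equation}
e^{\sum_a(\sigma_a-\sigma_a')}Z_n,\qquad
Z_n=\frac{\det\bigl[Z(m_b',m_a)/(m_a^2-m_b'^2)\bigr]}{\det\bigl[1/(m_a^2-m_b'^2)\bigr]} .
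\label{Zn}
\end{equation}
The function $Z$ is the graded partition function of chiral random matrix theory \cite{DOTV}. The correlations at finite conductance are thus contour transforms of the ergodic partition function, evaluated at masses near $\gamma$.

Now introduce $2n$ triples $(\omega_i,f_i,h_i)$:
\begin{equation}
(\omega,f,h)_{2a-1}=\bigl(m_a',\,m_a'I_1(m_a'),\,I_0(m_a')\bigr),\qquad
(\omega,f,h)_{2a}=\bigl(-m_a,\,-m_aK_1(m_a),\,K_0(m_a)\bigr).
\end{equation}
Appendix \ref{pfa} proves that
\begin{equation}
\det\Bigl[\frac1{\sigma_a-\sigma_b'}\Bigr]Z_n=\Pf\Bigl[\frac{f_ih_j-h_if_j}{\omega_i+\omega_j}\Bigr]_{i,j=1}^{2n}.
\label{id}
\end{equation}
In each term of the Pfaffian, each integration variable occurs in exactly one factor. The contour integrals can therefore be taken entry by entry. They are the operators ${\cal T}^\pm$, and we obtain Eqs.~(\ref{pf}) and (\ref{G}).

Residues give the behavior at small energies. With all Bessel functions evaluated at $\gamma$,
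\begin{align}
\hat R_1(0)&=1+\gamma(I_0K_0+I_1K_1),\label{slope}\\
-G_{++}(x,y)G_{--}(x,y)&\simeq\tfrac14(I_0^2-I_1^2)(K_1^2-K_0^2)\,(x-y)^2\qquad(x,y\to0).\label{rep}
\end{align}
Equation (\ref{slope}) interpolates between $1$ for separate grains and $2$ for a single ergodic system. At weak coupling it contains a term $\gamma\ln(1/\gamma)$.

The coefficient in Eq.~(\ref{rep}) behaves as $1/4\gamma^2$ for $\gamma\to0$. This can be checked by keeping only the lowest level of each grain. The resulting $2\times2$ matrix has diagonal entries whose squared moduli have density $1/2$ at zero, and off-diagonal entries of variance $\gamma$. Its two-level function near the origin is $(x-y)^2/4\gamma^2$.

\subsection{Comparison with the KM and AA domains}

Let $z_q=\pi Dq^2/\Delta$ be the scaled eigenvalues of the diffusion operator, where $D$ is the diffusion constant and $\Delta$ the level spacing. The results of Ref.~\cite{T} are expressed through
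\begin{equation}
\frac{a_d}{g^2}=\sum_{q\ne0}\frac1{z_q^2},\qquad
{\cal D}(z)=\prod_{q\ne0}\Bigl(1+\frac{z^2}{z_q^2}\Bigr)^{-1/2}.
\label{Tak}
\end{equation}

Consider two grains at fixed $x$ and large $\gamma$. Put $\delta=m_1-m_2$. The asymptotic series of the Bessel functions give, uniformly on fixed contours,
\begin{equation}
e^{\delta}Z(m_1,m_2)=e^{2\delta}\Bigl[1+\frac{\delta^2-\delta}{8\gamma^2}+O(\gamma^{-3})\Bigr].
\label{asy}
\end{equation}
They also give $G_{\pm\pm}=O(e^{\pm2\gamma}\gamma^{-2})$. Each term of Eq.~(\ref{pf}) contains equally many factors $G_{++}$ and $G_{--}$. The process is therefore determinantal with kernel $G_{+-}$ up to $O(\gamma^{-4})$.

Replacing $e^\delta Z$ by $e^{\theta\delta}$ in $G_{+-}$ produces the Bessel kernel $\int_0^\theta dt\,J_0(2\sqrt{tx})J_0(2\sqrt{ty})$. According to Eq.~(\ref{asy}), we must apply $1+(\partial_\theta^2-\partial_\theta)/8\gamma^2$ to this kernel at $\theta=2$. Use the renormalized variable $z=\sqrt{8x}\,(1-5/128\gamma^2)$ and normalize the asymptotic density to one. The kernel becomes
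\begin{equation}
\Bigl[1+\frac{{\cal E}+{\cal E}^2}{128\gamma^2}\Bigr]K(z_1,z_2)+O(\gamma^{-3}),\qquad
K(z_1,z_2)=\pi\sqrt{z_1z_2}\int_0^1dt\,tJ_0(z_1t)J_0(z_2t),
\end{equation}
where ${\cal E}=z_1\partial_{z_1}+z_2\partial_{z_2}$. For $n=1,2$ this is the KM-domain result of Ref.~\cite{T}, for a single mode with $z_q=4\gamma$. In particular, the connected TLCF is minus a perfect square to this order. The second term of Eq.~(\ref{tlcf}) is invisible in that expansion. Its coefficient in Eq.~(\ref{rep}) is $1/16\gamma^4$ at large $\gamma$, whereas it diverges at small $\gamma$.

We close with a consistency check for an extended sample. It is a formal calculation and is not used in any proof above. On a periodic lattice write $S_{ij}=\sum_q\hat S_qe^{iq(r_i-r_j)}$, with $\hat S_0=1$ and real $\hat S_q$. Then
\begin{equation}
\Sigma-1=\sum_{q\ne0}\hat S_q\,U^\dagger V_qUV_q^\dagger,\qquad V_q={\rm diag}(e^{iqr_i}).
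\end{equation}
Second-order freeness \cite{MSS} makes the traces $\tr(\Sigma-1)^k$ asymptotically Gaussian, with covariance $\delta_{kl}\,k\sum_{q\ne0}\hat S_q^{2k}$. Summing the series gives
\begin{equation}
{\rm Cov}\bigl(\ln F(\sigma),\ln F(\sigma')\bigr)\simeq
-\sum_{q\ne0}\ln\frac{1-\hat S_q^2(1-\sigma)^{-1}(1-\sigma')^{-1}}
{[1-\hat S_q^2(1-\sigma)^{-1}][1-\hat S_q^2(1-\sigma')^{-1}](1-\hat S_q^2)^{-1}} .
\end{equation}
The denominator drops out of averages of $F(\sigma')/F(\sigma)$. For slow modes, $1-\hat S_q=z_q/2N$. The relative variance of $\tr\Sigma^{-1}$ is then $a_d/g^2$. At the saddle points $\sigma=-\sigma'=\pm iz/2N$ of Eq.~(\ref{kB}), the Gaussian average multiplies the oscillating part of the DOS by ${\cal D}(z)$. Both quantities in Eq.~(\ref{Tak}) thus arise from the fluctuations of the single function $F$.

\section{Discussion and conclusions}
\label{conc}

We have expressed all level correlation functions of the chiral unitary model with a variance profile as averages of Wishart determinants. Equations (\ref{main1})--(\ref{main3}) need neither a large correlation length nor a large conductance, and they allow any topological number. No gradient expansion is made, so effects that the $\sigma$ model assigns to massive modes and to the double-trace term are included.

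The KM correction has the form of a second-order average over a fluctuating level spacing. For the lowest level of the $\cosh$ band matrix, Eq.~(\ref{gap}) makes this description exact. The inequality (\ref{ineq}) shows that, at any conductance, a gap is at least as likely as in random matrix theory with the same initial slope of the DOS. For two grains, Eq.~(\ref{pf}) gives the whole crossover from two independent spectra to one. Its structure is Pfaffian, as in the symmetry crossovers of Ref.~\cite{KK}, although the symmetry class does not change here.

The results have definite limits. For an extended sample the average over $U$ remains to be done, and its weight can be complex. We have not derived controlled large-$N$ asymptotics from it in that case. The closed form is restricted to two equal grains with $\nu=0$. We have also not shown that short-range profiles in two or more dimensions are admissible, so for them only Eq.~(\ref{main3}) is established. Finally, Eq.~(\ref{trick}) uses the fact that $P^{-1/2}$ lies in the complexification of ${\rm U}(N)$. The corresponding statement fails for the orthogonal and symplectic groups, so classes BDI and CII require another method.

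\appendix

\section{Limit of the Legendre average}
\label{leg}

Let $\chi(u)=\prod_j(u-X_j)$. For distinct arguments with $u_a\notin[-1,1]$, the formula of Strahov and Fyodorov \cite{SF,BOS} states that
\begin{equation}
\Bigl\langle\prod_{a=1}^n\frac{\chi(v_a)}{\chi(u_a)}\Bigr\rangle
=\frac{\det\bigl[\langle\chi(v_b)/\chi(u_a)\rangle/(u_a-v_b)\bigr]}{\det\bigl[1/(u_a-v_b)\bigr]} .
\label{SFf}
\end{equation}
For the Legendre weight, the single ratio is
\begin{equation}
\Bigl\langle\frac{\chi(v)}{\chi(u)}\Bigr\rangle
=N_0\bigl[P_{N_0}(v)Q_{N_0-1}(u)-P_{N_0-1}(v)Q_{N_0}(u)\bigr],
\label{one}
\end{equation}
where $P_k$ and $Q_k$ are the Legendre functions of the first and second kind.

After the rescaling of $\sigma$, we have $\xi=\cosh(m_N/N_0)$ with
\begin{equation}
m_N=N\,{\rm artanh}\frac{\gamma-\sigma}{N-\sigma}\to m=\gamma-\sigma .
\end{equation}
Insert $b=m_N/N_0$ in the integrals of Laplace and Heine,
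\begin{equation}
P_k(\cosh b)=\int_0^\pi\frac{d\theta}\pi(\cosh b+\sinh b\cos\theta)^k,\qquad
Q_k(\cosh b)=\int_0^\infty\frac{d\theta}{(\cosh b+\sinh b\cosh\theta)^{k+1}} .
\end{equation}
Dominated convergence gives, locally uniformly for $\Rp m>0$,
\begin{equation}
\begin{aligned}
P_{N_0}&\to I_0(m),&\qquad N_0(P_{N_0}-P_{N_0-1})&\to mI_1(m),\\
Q_{N_0}&\to K_0(m),&\qquad N_0(Q_{N_0}-Q_{N_0-1})&\to-mK_1(m).
\end{aligned}
\end{equation}
Hence Eq.~(\ref{one}) tends to $Z(m',m)$, where $m'$ corresponds to $v$. Also $2N_0^2(u_a-v_b)\to m_a^2-m_b'^2$. The $2n$ squared masses are distinct on our contours, so the denominator of Eq.~(\ref{SFf}), suitably rescaled, stays away from zero. Its scale factors cancel against those of the numerator. Finally, the prefactor in Eq.~(\ref{detS}) contributes $e^{\sigma_a-\sigma_a'}$ to each ratio. This proves Eq.~(\ref{Zn}).

\section{The Pfaffian identity}
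\label{pfa}

Let $V(y;\alpha)$ be the $2n\times2n$ determinant whose $i$th row is $(1,y_i,\dots,y_i^{n-1},\alpha_i,\alpha_iy_i,\dots,\alpha_iy_i^{n-1})$. We use two identities of Okada \cite{Ok,IOTZ}:
\begin{equation}
\det\Bigl[\frac{\alpha_j-\alpha_i}{y_j-y_i}\Bigr]_{i\ {\rm odd},\,j\ {\rm even}}
=\frac{\pm V(y;\alpha)}{\prod_{i\ {\rm odd},\,j\ {\rm even}}(y_j-y_i)},\qquad
\Pf\Bigl[\frac{(\alpha_j-\alpha_i)(\beta_j-\beta_i)}{y_j-y_i}\Bigr]
=\frac{V(y;\alpha)V(y;\beta)}{\prod_{i<j}(y_j-y_i)} .
\end{equation}
All signs here and below depend only on $n$. Set $y_i=\omega_i^2$, $\alpha_i=f_i/h_i$ and $\beta_i=\omega_i$, and write $\tilde V=V(y;\alpha)\prod_ih_i$.

The first identity and Cauchy's determinant give
\begin{equation}
Z_n=\frac{\pm\tilde V}{\prod_{a<b}(m_a^2-m_b^2)(m_a'^2-m_b'^2)} .
\end{equation}
Since $\sigma_a-\sigma_b'=m_b'-m_a$, a second use of Cauchy's determinant shows that the left side of Eq.~(\ref{id}) is $\pm\tilde V/\prod_{i<j}(\omega_i+\omega_j)$.

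In the second identity, $V(y;\beta)=\pm\prod_{i<j}(\omega_j-\omega_i)$ is a Vandermonde determinant. The right side of Eq.~(\ref{id}) is therefore the same expression, up to sign.

To fix the sign, let $m_a'\to m_a$ for every $a$. The Wronskian relation gives $Z(m,m)=1$. Both sides then behave as $\prod_a(m_a'-m_a)^{-1}$, which proves Eq.~(\ref{id}).

\end{document}
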